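# Every Painlevé VI transcendent is a limit of q-Painlevé VI solutions meromorphic on ℂ\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreyfus and Heu showed that Sakai's surfaces for q-Painlevé VI degenerate to Okamoto's surfaces as $q\to1$. They asked whether meromorphic solutions with a given initial value exist, and whether such solutions have a limit. We answer both questions for $|q|\ne1$, with no condition on the parameters. Every initial value is attained by a solution that is single-valued and meromorphic on all of $\mathbb C^*$. This holds for every birational q-difference system. Every Painlevé VI transcendent is a limit of such solutions, uniformly through its poles and with a Gevrey-1 expansion in $\log q$. We also show that the dynamics degenerates together with the surfaces, and we prove global convergence of discrete solutions.

## 1. Introduction

### 1.1. The equations

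Write $\bar y=y(qt)$ and $\bar z=z(qt)$. The q-Painlevé VI equation of Jimbo and Sakai [JS], with parameters $\Theta_0,\Theta_1,\Theta_t,\Theta_\infty\in\mathbb C^*$, is
$$z\bar z=\frac{A_t(y)}{qB(y)},\qquad y\bar y=\frac{E_t(\bar z)}{D(\bar z)},\tag{1}$$
where
$$A_t(y)=(y-t\Theta_t)(y-t/\Theta_t),\qquad B(y)=(y-\Theta_1)(y-1/\Theta_1),$$
$$E_t(z)=(z-t\Theta_0)(z-t/\Theta_0),\qquad D(z)=(z-\Theta_\infty/q)(z-1/\Theta_\infty).$$
Its space of initial values $X_t$, due to Sakai [Sa], is recalled in §3.

For the limit $q\to1$ we follow [DH] and put
$$q=e^\varepsilon,\quad h=q-1,\quad \Theta_i=1+\tfrac12h\theta_i,\quad z=\frac{A_t(y)}{q(y-1)(y-t)(1+hyZ)}.\tag{2}$$
Painlevé VI is the system $y'=H_Z$, $Z'=-H_y$, with
$$H=\frac{y(y-1)(y-t)}{t(t-1)}\Big(Z^2+\frac Z{y-t}\Big)-\frac14\Big(\frac{(\theta_\infty-1)^2-1}{t(t-1)}y+\frac{\theta_0^2}{(t-1)y}+\frac{\theta_t^2}{y-t}-\frac{\theta_1^2}{t(y-1)}\Big).$$
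By [DH, Theorem 3.2], for every $\theta\in\mathbb C^4$, equation (1) takes the form
$$\bar y=y+htH_Z+O(h^2),\qquad \bar Z=Z-htH_y+O(h^2)\tag{3}$$
at generic $(t,y,Z)$. We also use the Painlevé property in its geometric form [Ok, IIS]: for every $\theta$, the solution through any point of Okamoto's space continues inside that space along every path in $\mathbb C\setminus\{0,1\}$.

### 1.2. Previous results

Dreyfus and Heu prove two main results.

* If $\theta_0\theta_1\theta_t(\theta_\infty-1)\neq0$, the surfaces of Sakai and Okamoto fit into one family [DH, §4.3].
* For an initial value with $y\ne0,1,t_0,\infty$ and each *fixed* $n$, the $n$-th difference quotient of the discrete solution tends to the $n$-th derivative in $\log t$ of the Painlevé VI solution at $t_0$ [DH, Theorem 3.3].

They leave two questions open. Does a generic initial value belong to a meromorphic solution on a connected q-stable set? Do meromorphic solutions have a limit as $q\to1$?

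Solutions near $t=0$ were constructed by Mano [Ma] and Ohyama [Oh]. Under non-resonance assumptions, the Riemann–Hilbert theory of Joshi, Roffelsen and Desiraju [JR, Ro, DR] gives two-parameter families of solutions meromorphic on a slit domain, as well as special single-valued solutions. The limit of the monodromy surfaces was found in [JMR].

The strongest convergence result we know is due to Lin, Tang and Xu [LTX, Theorem 6.11]. They work on the Riemann surface of the logarithm, with a class of q-isomonodromy equations that includes q-Painlevé VI. They prove convergence of *generic* solutions, parametrised by their asymptotic leading terms. Limits of special solutions of the difference Painlevé II equation were studied in [Sh].

For *linear* q-difference systems, solutions meromorphic on $\mathbb C^*$ exist by Praagman's theorem [Pr].

### 1.3. New results

The first result is a nonlinear version of Praagman's theorem. It assumes no integrability.

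**Theorem A.** *Let $q\in\mathbb C^*$ with $|q|\neq1$, and let $F(t,\cdot)$ be a birational map of affine $n$-space, defined over $\mathbb C(t)$. Let $t_1,\dots,t_m$ be distinct points of an open annulus bounded by circles $|t|=r$ and $|t|=|q|r$. Let $x^{(j)}$ be a $\mathbb C^n$-valued meromorphic germ at $t_j$, and let $N\geq1$. Then*
$$x(qt)=F(t,x(t))$$
*has a solution meromorphic on $\mathbb C^*$ with $x-x^{(j)}=O((t-t_j)^N)$ for all $j$.*

*In particular, for all $\Theta\in(\mathbb C^*)^4$ and all $t_0\in\mathbb C^*$, every point of $X_{t_0}$ is the initial value of a solution of (1) meromorphic on $\mathbb C^*$.*

The second result extends the degeneration in [DH] to all parameters, and from the surfaces to the dynamics.

**Theorem B.** *There is a smooth family of surfaces $\mathcal X$ over a neighbourhood of $\{\varepsilon=0\}$ in $\mathbb C^4_\theta\times(\mathbb C\setminus\{0,1\})_t\times\mathbb C_\varepsilon$ whose fibres are Sakai's spaces for $\varepsilon\ne0$ and Okamoto's spaces for $\varepsilon=0$. The map $\Phi$ defined by (1) and $t\mapsto qt$ is holomorphic near the whole hypersurface $\{\varepsilon=0\}\subset\mathcal X$. On this hypersurface, $\Phi$ is the identity and $\partial_\varepsilon\Phi$ is the Painlevé VI vector field in the time $\log t$.*

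Now fix $\theta\in\mathbb C^4$ and pull $\mathcal X$ back by $t=e^s$. Fix also:

* a simply connected domain $\Omega\subset\mathbb C\setminus2\pi i\mathbb Z$ and a point $s_0\in\Omega$;
* an initial value $p(\varepsilon)\in\mathcal X$ over $(s_0,\varepsilon)$, holomorphic in $\varepsilon$ near $0$. For example, $(y,Z)$ may be constant.

Let $\sigma_0$ be the Painlevé VI solution on $\Omega$ with $\sigma_0(s_0)=p(0)$. The problem
$$\sigma(s+\varepsilon)=\Phi(\sigma(s)),\qquad \sigma(s_0)=p(\varepsilon)$$
has a unique formal solution in powers of $\varepsilon$ (see §4).

Let $K\subset\Omega$ be compact and let $\varphi$ be a function holomorphic near $\sigma_0(K)$ in $\mathcal X$. Write $\sum\varphi_k(s)\varepsilon^k$ for its value on the formal solution, so that $\varphi_0=\varphi\circ\sigma_0$. We shall prove Gevrey-1 estimates
$$\Big|\varphi(\sigma_\varepsilon(s))-\sum_{k<N}\varphi_k(s)\varepsilon^k\Big|\le (CN|\varepsilon|)^N\qquad(s\in K,\ N\geq1)\tag{4}$$
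for all small $\varepsilon$, with $C$ independent of $s$, $N$ and $\varepsilon$. Taking $N=1$ and $\varphi=y$ or $1/y$ gives convergence of $y$ in the spherical metric at rate $O(\varepsilon)$, including at poles.

**Theorem C.** *Let $K_1\subset\Omega$ be compact. For all small complex $\varepsilon\ne0$, the discrete solution $\sigma_\varepsilon(s_0+m\varepsilon)=\Phi^m(p(\varepsilon))$ is defined for every $m\in\mathbb Z$ with $[s_0,s_0+m\varepsilon]\subset K_1$. At these points it satisfies (4), for all $K$ and $\varphi$.*

Thus we control on the order of $1/|\varepsilon|$ steps, whereas [DH] controls a fixed number.

**Theorem D.** *Let $\operatorname{Re}\omega\neq0$. Assume that each line parallel to $\omega$ meets $\Omega$ in a connected (possibly empty) set, and that $\exp$ is injective on the strip $\Omega+\omega\mathbb R$. Assume that $y\not\equiv0,1,t,\infty$ along $\sigma_0$.*

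*Then for every small $\varepsilon\in\omega\mathbb R_{>0}$ there is a solution $\sigma_\varepsilon$ of (1), single-valued and meromorphic in $t$ on all of $\mathbb C^*$, with $\sigma_\varepsilon(s_0)=p(\varepsilon)$. This family satisfies (4) for all $K$ and $\varphi$.*

Take $\omega=\pm1$ and $\Omega=\{|\operatorname{Im}s|<\pi\}\setminus[0,\infty)$. It follows that **every solution of Painlevé VI on $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$, for any parameters, is a locally uniform spherical limit of q-Painlevé VI solutions meromorphic on $\mathbb C^*$.**

For $|q|=1$ we prove only Theorems B and C. In Theorem D we claim no regularity in $q$ beyond (4).

## 2. Solutions meromorphic on ℂ\*

Write $F=P/Q$ and $F^{-1}=\tilde P/\tilde Q$, with numerators and denominators polynomial in $(t,x)$. Call $(t,x)$ *regular* if $Q(t,x)\neq0$ and $\tilde Q(t,F(t,x))\ne0$. At a regular point $D_xF$ is invertible. All but finitely many $t$ have regular points above them. By a *solution* we mean a meromorphic solution whose graph is generically regular.

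Replacing the system by its inverse if necessary, we assume $|q|>1$ in this section.

A solution on an annulus $r_1<|t|<r_2$ with $r_2>|q|r_1$ extends to $\mathbb C^*$. Indeed, $F(t/q,x(t/q))$ continues it outwards and $F^{-1}(t,x(qt))$ continues it inwards. At each step the domain is connected, so the denominators do not vanish identically.

**Proposition 2.1.** *Let $\gamma=\{|t|=r\}$ be a circle with regular points above each of its points. Let $K$ be a compact subset of $\mathbb A=\{r\le|t|\le|q|r\}$ such that $\Gamma=K\cap\gamma$ is empty or a proper closed arc, and $K\cap q\gamma=q\Gamma$.*

*Let $x_0$ be meromorphic near $K$. Assume that for $t$ near $\Gamma$, the map $x_0$ is holomorphic, $(t,x_0(t))$ is regular, and $x_0(qt)=F(t,x_0(t))$. Let $\nu$ be a polynomial without zeros on $\gamma\cup q\gamma$.*

*Then there are solutions $x_k$ on $\mathbb C^*$ with $x_k=x_0+\nu b_k$, where $b_k$ is holomorphic near $K$ and $b_k\to0$ uniformly on $K$.*

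The idea is to solve the equation approximately on $\gamma$ by rational functions, which may have many poles inside $\mathbb A$. The linearised equation involves only boundary values, so these poles do not affect the correction.

*Proof.* Rescale so that $r=1$. Let $\mathcal W$ be the Wiener algebra of absolutely convergent Fourier series on $\gamma$. It contains $C^1(\gamma)$ continuously.

*Step 1: boundary values.* There is a smooth $f:\gamma\to\mathbb C^n$, equal to $x_0$ near $\Gamma$, such that $(t,f(t))$ is regular for all $t\in\gamma$. Indeed, the regular points form an open subset of $\gamma\times\mathbb C^n$ with non-empty connected fibres. It has constant sections over short arcs. At each junction, join the two values by a path in the fibre and traverse this path over a very short arc. Then smooth the result.

Let $S=K\cup\gamma\cup q\gamma$. Extend $f$ to $S$ by setting $f=x_0$ near $K$ and $f(qt)=F(t,f(t))$ for $t\in\gamma$. These definitions are compatible.

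*Step 2: rational approximation.* We find rational maps $R_k$ such that

* $R_k\to f$ in $C^1(\gamma\cup q\gamma)$;
* $(R_k-x_0)/\nu$ is holomorphic near $K$ and tends to $0$ uniformly on $K$.

This is a standard argument of Mergelyan type. Choose a rational $R$, without poles on the two circles, such that $b=(f-R)/\nu$ is holomorphic near $K$.

Extend $b$ to a smooth compactly supported map on $\mathbb C$ with $|\bar\partial b|\le C\operatorname{dist}(\cdot,S)^2$. To do so near $\gamma$, write $t=e^{i(\alpha+i\rho)}$ and use $b(\alpha)+i\rho b'(\alpha)-\frac12\rho^2b''(\alpha)$. Near $\Gamma$ this differs from the holomorphic $b$ by $O(\rho^3)$, so the two can be patched with a cutoff. Treat $q\gamma$ in the same way.

The function
$$b_\delta(t)=\frac1\pi\int_{\operatorname{dist}(\tau,S)>\delta}\frac{\bar\partial b(\tau)}{t-\tau}\,dA(\tau)$$
is holomorphic near $S$. For $t\in S$, the integrand and its $t$-derivative are uniformly bounded. By the Cauchy–Pompeiu formula, as $\delta\to0$ we have $b_\delta\to b$ uniformly on $S$ and in $C^1$ on the circles. By Runge's theorem, approximate $b_\delta$ near $S$ by rational maps. Multiplying these by $\nu$ and adding $R$ gives the $R_k$.

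*Step 3: the linearised equation.* Let $\mathcal B$ be the Banach space of series $b=\sum_{j\in\mathbb Z} b_jt^j$ with $b_j\in\mathbb C^n$ and $\sum|b_j|\max(1,|q|^j)<\infty$. Put
$$M_1=\nu(qt)I,\qquad M_2=\nu(t)D_xF(t,f(t)).$$
These matrices are smooth and invertible on $\gamma$. Define
$$Lb=M_1\,b(qt)-M_2\,b(t)\in\mathcal W^n.$$

Let $\Pi_+$ and $\Pi_-$ be the projections onto the Fourier modes $j\ge0$ and $j<0$. The map $b\mapsto\psi=\Pi_+(b(q\,\cdot))+\Pi_-b$ identifies $\mathcal B$ with $\mathcal W^n$. We have
$$b(qt)=\Pi_+\psi+\sum_{j<0}q^j\psi_jt^j,\qquad b(t)=\Pi_-\psi+\sum_{j\geq0}q^{-j}\psi_jt^j.$$
Hence $L=M_1\Pi_+-M_2\Pi_-$ modulo compact operators.

This is a classical singular integral operator. The commutator of $\Pi_\pm$ with multiplication by an element of $\mathcal W$ is compact, because it has finite rank for trigonometric polynomials. So $M_1^{-1}\Pi_+-M_2^{-1}\Pi_-$ is an inverse modulo compact operators, and $L$ is Fredholm.

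Fix an interior point $t_*$ of $\mathbb A$ outside $K$. By Runge's theorem, rational maps with poles in $\{0,t_*,\infty\}$ can simultaneously approximate $0$ near $\gamma$ and any Laurent polynomial near $q\gamma$. Their images under the formula defining $L$ are therefore dense in $\mathcal W^n$.

Since $L(\mathcal B)$ is closed of finite codimension, there is a finite-dimensional space $\mathcal V$ of such rational maps for which $L:\mathcal B\oplus\mathcal V\to\mathcal W^n$ is onto. This operator is Fredholm, so it has a bounded right inverse $J$.

*Step 4: correction.* For $\psi,a,a'\in\mathcal W^n$ put
$$\Psi(\psi,a,a')=a'+(\nu J\psi)(q\,\cdot)-F(\cdot,\,a+\nu J\psi).$$
Since $Q(t,f(t))$ is invertible in $\mathcal W$, the map $\Psi$ is holomorphic near $(0,f|_\gamma,f(q\,\cdot))$. At that point $\Psi=0$ and $D_\psi\Psi=LJ=I$. The implicit function theorem gives, for large $k$, elements $\psi_k\to0$ with $\Psi(\psi_k,R_k|_\gamma,R_k(q\,\cdot))=0$.

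The map $x_k=R_k+\nu J\psi_k$ is meromorphic inside $\mathbb A$ and continuous up to its boundary circles. On $\gamma$ its graph is regular and $x_k(qt)=F(t,x_k(t))$. Use this formula to define $x_k$ just outside $q\gamma$. By Morera's theorem the extension is holomorphic across $q\gamma$. We obtain a solution on an annulus $1<|t|<|q|(1+\delta)$, and hence on $\mathbb C^*$.

Finally, $b_k=(x_k-x_0)/\nu$ is holomorphic near $K$. On $K$ it equals $(R_k-x_0)/\nu+J\psi_k$, which tends to $0$ uniformly. ∎

The factor $\nu$ lets us pass to any birational model.

**Lemma 2.2.** *Let $G=G_1/G_2$ be a rational function of $(t,x)$ such that $G_2(t,x_0(t))$ has only isolated zeros. Suppose that $\nu$ vanishes to sufficiently high order at these zeros and at the poles of $x_0$ in $K$. Then, for large $k$, the difference $G(t,x_k)-G(t,x_0)$ is holomorphic near $K$ and vanishes at the zeros of $\nu$ in $K$. It tends to $0$ uniformly on $K$.*

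*Proof.* The difference $\delta_i=G_i(t,x_0+\nu b)-G_i(t,x_0)$ is a polynomial in $b$ without constant term. Its coefficients are $\nu$ times meromorphic functions whose poles lie at poles of $x_0$, with orders bounded independently of $\nu$. The claim follows from
$$G(t,x_0+\nu b)-G(t,x_0)=\frac{\delta_1-G\delta_2}{G_2\,(1+\delta_2/G_2)},$$
where $G$ and $G_2$ on the right are evaluated at $(t,x_0)$. ∎

**Proof of Theorem A.** Move $r$ slightly so that $\gamma$ has regular points above each of its points. Apply Proposition 2.1 with $K=\{t_1,\dots,t_m\}$ and $\nu=\prod(t-t_j)^N$.

For the last assertion, choose a germ of section of $\bigsqcup_tX_t$ through the given point that is not contained in the exceptional curves. Local coordinates at the point are rational functions of $(t,y,z)$. Apply Lemma 2.2 to them. ∎

**Corollary 2.3.** *Let $q=e^\varepsilon$ with $|q|\neq1$, and let $\Sigma$ be an open strip parallel to $\varepsilon$ on which $\exp$ is injective. Let $x_0$ be a solution on $\exp\Sigma$, let $K_0\subset\exp\Sigma$ be compact, and let $t_0\in K_0$. Let $G^1,\dots,G^l$ be rational functions of $(t,x)$ whose denominators do not vanish identically along $x_0$.*

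*Then there are solutions $x_k$ on $\mathbb C^*$ such that each difference $G^i(t,x_k)-G^i(t,x_0)$ is holomorphic near $K_0$, vanishes at $t_0$, and tends to $0$ uniformly on $K_0$.*

*Proof.* For $m\in\mathbb Z$, iterating the equation gives rational functions $G^{i,m}$ with
$$G^i(q^mt,x(q^mt))=G^{i,m}(t,x(t)).$$
Their denominators do not vanish identically along $x_0$, because the orbit of a generic point of its graph consists of regular points.

Choose $r$ so that $\gamma\cup q\gamma$ avoids the following countable set: the zeros of these denominators along $x_0$, the poles and non-regular points of $x_0$, the points with no regular point above them, and $q^{\mathbb Z}t_0$.

Let $\Sigma'\subset\Sigma$ be a closed substrip with $K_0\subset\exp\Sigma'$, and put $K=\mathbb A\cap\exp\Sigma'$. Then $K\cap\gamma$ is a proper closed arc, and finitely many sets $q^mK$ cover $K_0$. Apply Proposition 2.1 and Lemma 2.2 to the corresponding $G^{i,m}$, with $\nu$ also vanishing on $K\cap q^{\mathbb Z}t_0$. ∎

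## 3. Degeneration of the dynamics

### 3.1. A local model

Let $(f,g)$ be fibre coordinates on a smooth family of surfaces. Let $g^+,g^-$ be functions of the parameters, and put $g_\pm=g-g^\pm$.

Blow up $\{f=g_+=0\}$. Then blow up the locus $g_-=0$ on the strict transform of $\{f=0\}$, and delete the strict transform of $\{f=0\}$. We call this *modifying along $f=0$ at the two centres*. The centres are allowed to coincide. The result is the manifold
$$\lambda g_+=\mu f,\qquad\lambda\xi=\mu g_-,\qquad \xi\in\mathbb C,\quad[\lambda:\mu]\in\mathbb P^1.\tag{5}$$
Its two charts are $(f,\mu/\lambda)$ and $(\lambda/\mu,\xi)$. On a single fibre the order of the two centres does not matter.

On (5) we have $f\xi=g_+g_-$. A function vanishing on the centre $\{f=g_\pm=0\}$ lies in the ideal $(f,g_\pm)$. This gives:

> (∗) If holomorphic functions $\alpha_+$ and $\alpha_-$ vanish on the respective centres, then $\alpha_+\alpha_-/f$ is holomorphic after the modification.

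Sakai's space $X_t$ is $\mathbb P^1_y\times\mathbb P^1_z$ modified along four lines:

* along $z=0$, at the roots of $A_t$;
* along $z=\infty$, at the roots of $B$;
* along $y=0$, at $z=t\Theta_0^{\pm1}/q$;
* along $y=\infty$, at the roots of $D$.

The next lemma is due to Sakai [Sa]; see also [DH, Proposition 4.1]. We give a proof that allows double roots.

**Lemma 3.1.** *If $A_t,B$ are coprime and $E_t,D$ are coprime, then (1) defines an isomorphism $X_t\to X_{qt}$.*

*Proof.* Consider first the map $(y,z)\mapsto(y,\bar z)$. Over a neighbourhood of the roots of $A_t$, the surface is (5) with $f=z\in\mathbb C$ and $g_+g_-=A_t(y)$. Equations (5) are invariant under the exchange $f\leftrightarrow\xi$, $\lambda\leftrightarrow\mu$, $g_+\leftrightarrow g_-$. Since $\bar z$ is a unit times $\xi$, the map is an isomorphism there. The same holds near the roots of $B$, with $f=1/z$.

Elsewhere the map is a Möbius transformation of $z$ depending holomorphically on $y$. It exchanges the centres on $y=\infty$ and sends those on $y=0$ to the roots of $E_t$.

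The map $(y,\bar z)\mapsto(\bar y,\bar z)$ is treated in the same way, with the two coordinates exchanged. The resulting centres are those of $X_{qt}$. ∎

### 3.2. The family

We use the coordinates of [DH]. Take the total space of $\mathcal O_{\mathbb P^1}(2)$, with charts $(u,v)$ and $(1/u,v/u^2)$, and put
$$w=(u-1)(u-t)+hv.$$
Define $\mathcal X$ by modifying along the curves $u=0$, $u=\infty$ and $w=0$, at the following four pairs of centres.

| near | $f$ | $g$ | $g^\pm$ |
|---|---|---|---|
| $u=0$ | $u$ | $v$ | $t(\Theta_0^{\pm1}-1)/h$ |
| $u=\infty$ | $1/u$ | $v/u^2$ | $(\Theta_\infty/q-1)/h$ and $(1/\Theta_\infty-1)/h$ |
| $u=1$ | $w$ | $v$ | $-(u_\pm-1)(u_\pm-t)/h$, with $u_\pm=\Theta_1^{\pm1}$ |
| $u=t$ | $w$ | $v$ | $-(u_\pm-1)(u_\pm-t)/h$, with $u_\pm=t\Theta_t^{\pm1}$ |

By (2), all entries are holomorphic at $\varepsilon=0$. There the curve $w=0$ becomes the two fibres $u=1$ and $u=t$. The four pairs $g^\pm$ become
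$$\pm\tfrac12t\theta_0;\qquad \tfrac12\theta_\infty-1,\ -\tfrac12\theta_\infty;\qquad\pm\tfrac12(t-1)\theta_1;\qquad\mp\tfrac12t(t-1)\theta_t.\tag{6}$$
So the fibre at $\varepsilon=0$ is Okamoto's space [Ok; DH, §4.1], with infinitely near centres when a pair coincides.

Near $\varepsilon=0$ the hypotheses of Lemma 3.1 hold, since $t\ne1$. For $\varepsilon\ne0$, the argument of that lemma shows that
$$u=y,\qquad w=A_t(y)/(qz)$$
identifies the fibre of $\mathcal X$ with $X_t$. Under this identification, $v=y(y-1)(y-t)Z$.

### 3.3. Proof of Theorem B

In these coordinates, with $\zeta=\bar z$, the map $\Phi$ is
$$\zeta=\frac w{B(u)},\qquad\bar u=\frac{E_t(\zeta)}{uD(\zeta)},\qquad\bar w=\frac{A_{qt}(\bar u)}{q\zeta},\qquad\bar v=\frac{\bar w-(\bar u-1)(\bar u-qt)}h .$$
On $\varepsilon=0$ we have $\zeta=(u-t)/(u-1)$. Fix a point $m\in\mathcal X$ with $\varepsilon=0$. We work with germs at $m$, and **$\theta$ is among the variables**.

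*Step 1: $\bar u$ and $\bar w$ are holomorphic*, or $1/\bar u$ and $\bar w/\bar u^2$ if $u(m)=\infty$. This is clear if $u(m)\notin\{0,1,t,\infty\}$. There are four other cases.

* **$u(m)=0$.** The function $\zeta$ is holomorphic before the modification. It equals $t$ at $m$ and $t\Theta_0^{\pm1}$ on the centres. By (∗), $E_t(\zeta)/u$ is holomorphic. Also $D(\zeta)$ and $\zeta$ are units.

* **$u(m)=\infty$.** Again $\zeta$ is holomorphic before the modification. It equals $1$ at $m$, and its values on the centres are the roots of $D$. By (∗), $uD(\zeta)$ is holomorphic. Also $E_t(\zeta)$ and $\zeta$ are units.

* **$u(m)=1$.** By (∗), $1/\zeta=B(u)/w$ is holomorphic, and it vanishes at $m$. Both $\bar u$ and $\bar w$ are holomorphic functions of $u$ and $1/\zeta$.

* **$u(m)=t$.** Here $\zeta$ is a unit times $w$. So $\bar u$ is holomorphic and $\bar u\equiv qt^2/u$ modulo $w$. Hence
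$$A_{qt}(\bar u)\equiv q^2t^2u^{-2}A_t(u)\pmod w.$$
By (∗), $A_t(u)/w$ is holomorphic, and therefore so is $\bar w$.

By (3), $\Phi$ is the identity at generic points of $\varepsilon=0$. So the numerator of $\bar v$ vanishes on $\varepsilon=0$. Thus $\bar v$ is holomorphic, and it equals $v$ on $\varepsilon=0$. If $u(m)=\infty$, the same holds for $\bar v/\bar u^2$.

*Step 2: lifting to the modification.* Suppose that $m$ lies over a centre. Let $\bar f,\bar g_\pm$ be the pull-backs of $f,g_\pm$ by $\Phi$. By Step 1 they are holomorphic, and they agree with $f,g_\pm$ on $\varepsilon=0$.

Put $\bar\xi=\bar g_+\bar g_-/\bar f$. Its polar divisor does not contain $\{\varepsilon=0\}$. By Lemma 3.1, $\bar\xi$ is holomorphic on each fibre with $\varepsilon\ne0$, so there is no other polar component. Hence $\bar\xi$ is holomorphic.

Write $\bar g_+/\bar f=\bar\xi/\bar g_-=\bar\mu/\bar\lambda$ with coprime germs $\bar\lambda,\bar\mu$. We must show that they do not both vanish at $m$.

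The pairs $(\bar f,\bar g_+)$ and $(\bar g_-,\bar\xi)$ are holomorphic multiples of $(\bar\lambda,\bar\mu)$. So the common zeros of $\bar\lambda$ and $\bar\mu$ on $\varepsilon=0$ lie in $\{f=g_+=g_-=0\}$. By (6), the equation $g_+=g_-$ imposes one condition on $\theta$. Also $f$ does not vanish identically on any fibre. This set therefore has codimension at least $2$ in $\{\varepsilon=0\}$.

On $\varepsilon=0$ we have $\bar\mu/\bar\lambda=\mu/\lambda$. Choose a nowhere vanishing local representative $(\lambda,\mu)$. Then $(\bar\lambda,\bar\mu)=k\cdot(\lambda,\mu)$ on $\varepsilon=0$, for a holomorphic function $k$. Its zero set has codimension at least $2$, so it is empty.

Thus $\bar\xi$ and $[\bar\lambda:\bar\mu]$ are holomorphic and satisfy (5). So $\Phi$ is holomorphic at $m$.

By continuity, $\Phi$ is the identity on $\varepsilon=0$. It preserves $\varepsilon$, so its first-order term is a holomorphic vector field on that hypersurface. By (3) this field is $t(\partial_t+H_Z\partial_y-H_y\partial_Z)$ on a dense set. ∎

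## 4. The limit q → 1

We now fix $\theta$, $\Omega$, $s_0$, $p$ and $\sigma_0$ as in §1.3. The letters $c,C$ denote positive constants independent of $\varepsilon$.

Optimal truncation for near-identity maps goes back to Neishtadt [Ne]. Lemmas 4.3 and 4.4 are in the spirit of the work of Fruchard and Schäfke [FS] on difference equations with small step size. We prove the versions we need.

### 4.1. An adapted chart

**Lemma 4.1.** *Let $\Omega'\Subset\Omega$ be a simply connected domain containing $s_0$. There is a chart of $\mathcal X$ with coordinates*
$$(s,\varepsilon,x)\in\Omega'\times\{|\varepsilon|<\varepsilon_0\}\times\{x\in\mathbb C^2:|x|<1\}$$
*in which $\sigma_0(s)=(s,0,0)$, $p(\varepsilon)=(s_0,\varepsilon,0)$, and equation (1) reads*
$$x(s+\varepsilon)=x(s)+\varepsilon^2G(s,\varepsilon,x(s)).\tag{7}$$
*Here $G$ is holomorphic, and $G$ and $D_xG$ are bounded by a constant $M$.*

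*Proof.* Work over a slightly larger domain. On $\varepsilon=0$, transport coordinates $x$ centred at $p(0)$ by the Painlevé flow.

The graph of $\sigma_0$ is a Stein submanifold of $\mathcal X$, so it has a Stein neighbourhood by Siu's theorem [Si]. On this neighbourhood, Cartan's Theorem B gives a holomorphic vector field $Y$ with $d\varepsilon(Y)=1$ and $ds(Y)=0$. Extend $x$ to small $\varepsilon$ by the flow of $Y$, and subtract $x(p(\varepsilon))$.

In this chart the Painlevé field is $\partial_s$, so Theorem B gives (7). Shrinking and rescaling gives the bounds. ∎

Comparing powers of $\varepsilon$ in (7) shows that there is a unique formal solution with $x(s_0)=0$.

**Lemma 4.2.** *Let $V\Subset\Omega'$ be open, with $s_0\in V$. For small $\varepsilon\neq0$ there is a holomorphic map $x^*_\varepsilon$ on $V$ with the following properties.*

1. *$x^*_\varepsilon(s_0)=0$ and $|x^*_\varepsilon|\le C|\varepsilon|$.*
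2. *The residual $\rho(s)=x_\varepsilon^*(s+\varepsilon)-x_\varepsilon^*(s)-\varepsilon^2G(s,\varepsilon,x_\varepsilon^*(s))$ is uniformly $O(e^{-c/|\varepsilon|})$ for $s,s+\varepsilon\in V$.*
3. *The estimates (4) hold for $x^*_\varepsilon$, for all compact $K\subset V$ and all $\varphi$.*

*Proof.* Take images of concentric discs under a Riemann map of $\Omega'$ centred at $s_0$. This gives increasing simply connected domains $V_a$, $0\le a\le1$, and constants $\kappa,\ell>0$ such that:

* $V\subset V_0$ and $V_1\Subset\Omega'$;
* $\operatorname{dist}(V_a,\partial V_{a'})\geq\kappa(a'-a)$ for $a<a'$;
* each point of $V_a$ is joined to $s_0$ inside $V_a$ by a path of length at most $\ell$.

Define $\eta_0=0$, $x_j(s)=\int_{s_0}^s\eta_j$, and
$$\eta_{j+1}(s)=\varepsilon G(s,\varepsilon,x_j(s))+\eta_j(s)-\int_0^1\eta_j(s+\tau\varepsilon)\,d\tau.\tag{8}$$
The residual of $x_j$ is then $\varepsilon(\eta_j-\eta_{j+1})$.

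Let $r=\min(\varepsilon_0,\kappa/2,1/(4M\ell))$. We claim that for $j\le N$ and $|\varepsilon|<r/N$, the map $\eta_j$ is holomorphic in $(s,\varepsilon)$ for $s\in V_{1-j/N}$, and that $|\eta_j|\le2M|\varepsilon|$ there.

Assume this for some $j<N$. Then $|x_j|\le2M\ell|\varepsilon|\le\frac12$. For $s\in V_{1-(j+1)/N}$, the segment $[s,s+\varepsilon]$ is at distance at least $\kappa/(2N)$ from $\partial V_{1-j/N}$. By Cauchy's inequality, the last two terms of (8) together are bounded by
$$\frac{|\varepsilon|}2\cdot\frac{2N}\kappa\cdot2M|\varepsilon|\le M|\varepsilon|.$$
This proves the claim by induction.

By (8) and induction, $\eta_j-\eta_{j-1}$ is divisible by $\varepsilon^j$. So the $x_j$ converge formally to the formal solution. The Schwarz lemma gives
$$|\eta_j-\eta_{j-1}|+|x_j-x_{j-1}|\le C(j|\varepsilon|/r)^j\qquad(s\in V_0,\ |\varepsilon|<r/j).\tag{9}$$
Put $N_\varepsilon=\lfloor r/(e^2|\varepsilon|)\rfloor$ and $x^*_\varepsilon=x_{N_\varepsilon-1}$. Property 1 is clear. By (9) the residual is $O(e^{-2N_\varepsilon})$, which gives property 2.

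For property 3, choose $r'\le r$ so that $\varphi(s,\varepsilon,x)$ is holomorphic, bounded and Lipschitz for $s$ near $K$, $|\varepsilon|<r'$ and $|x|\le2M\ell r'$. The function $\varphi(s,\varepsilon,x_{N-1})$ is then bounded on $|\varepsilon|<r'/N$, uniformly in $N$. Its first $N$ Taylor coefficients are $\varphi_0,\dots,\varphi_{N-1}$. In particular, $|\varphi_k|\le C((k+1)/r')^k$.

Suppose that $N|\varepsilon|\le r'/e^2$, so that $N\le N_\varepsilon$. The Taylor remainder of $\varphi(s,\varepsilon,x_{N-1})$ is at most $C(N|\varepsilon|/r')^N$. For $j<N_\varepsilon$, consecutive bounds in (9) have ratio at most $1/e$. So $|x^*_\varepsilon-x_{N-1}|\le C(N|\varepsilon|/r)^N$, and (4) follows.

If $N|\varepsilon|>r'/e^2$, each of the $N+1$ terms on the left of (4) is at most $C(e^2N|\varepsilon|/r')^N$. Again (4) follows. ∎

Since $e^{-c/|\varepsilon|}\le(N|\varepsilon|/c)^N$ for all $N\geq1$, **any family exponentially close to $x^*_\varepsilon$ also satisfies (4).**

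**Proof of Theorem C.** Choose $\Omega'$ and $V$ containing $K_1\cup K$. Let $d_m$ be the distance, in the chart, between $\Phi^m(p(\varepsilon))$ and $x^*_\varepsilon(s_0+m\varepsilon)$. Then $d_0=0$. As long as the orbit stays in the chart,
$$d_{m+1}\le(1+M|\varepsilon|^2)d_m+Ce^{-c/|\varepsilon|}.$$
There are $O(1/|\varepsilon|)$ steps. By induction, the orbit stays in the chart and $d_m$ is exponentially small.

The case $m<0$ is the same, because $x\mapsto x+\varepsilon^2G$ has an inverse on $|x|<\frac12$ with Lipschitz constant $1+O(|\varepsilon|^2)$. ∎

### 4.2. Two lemmas on holomorphic functions

Rotate the $s$-plane so that the direction $\omega$ becomes horizontal and $\varepsilon>0$. Call a domain *standard* if, after this rotation, it has the form
$$U=\{a+ib:\ b_1<b<b_2,\ \alpha(b)<a<\beta(b)\},$$
where $\alpha<\beta$ are smooth on $[b_1,b_2]$.

**Lemma 4.3.** *Let $U\ni s_0$ be standard. For small $\varepsilon\in\omega\mathbb R_{>0}$ there is a linear operator $T:H^\infty(U)\to H^\infty(U\cup(U+\varepsilon))$ with*
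$$Tf(s+\varepsilon)-Tf(s)=f(s),\qquad Tf(s_0)=0,\qquad\|T\|\le C/|\varepsilon|.$$

*Proof.* We may assume $\varepsilon>0$. Let $\chi=\chi_0\big((a-\alpha)/(\beta-\alpha)\big)$, where $\chi_0$ is smooth, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Extend $\chi f$ by zero to the left of $U$, and $(1-\chi)f$ by zero to the right. Put
$$g_0(s)=\sum_{k\geq1}(\chi f)(s-k\varepsilon)-\sum_{k\geq0}((1-\chi)f)(s+k\varepsilon).$$
Then $g_0(s+\varepsilon)-g_0(s)=f(s)$. Moreover
$$\bar\partial g_0=\psi:=\sum_{k\in\mathbb Z}(f\bar\partial\chi)(\cdot+k\varepsilon),$$
which is $\varepsilon$-periodic on the strip $b_1<b<b_2$. The sums have $O(1/\varepsilon)$ nonzero terms, so $|g_0|$ and $|\psi|$ are at most $C\|f\|/\varepsilon$.

The function
$$g_1(s)=\frac1\varepsilon\int_{[0,\varepsilon]\times(b_1,b_2)}\psi(\tau)\cot\frac{\pi(s-\tau)}\varepsilon\,dA(\tau)$$
is $\varepsilon$-periodic and satisfies $\bar\partial g_1=\psi$. We have
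$$|\cot(\pi s/\varepsilon)|\le C\big(1+\varepsilon/\operatorname{dist}(s,\varepsilon\mathbb Z)\big).$$
So the integral of $|\cot|$ over the rectangle is $O(\varepsilon)$, and $|g_1|\le C\sup|\psi|$.

Take $Tf=g_0-g_1-(g_0-g_1)(s_0)$. ∎

**Lemma 4.4.** *Let $f_\varepsilon$ be uniformly bounded holomorphic functions on a domain $W\ni s_0$. Suppose that, for a fixed $\delta>0$, they vanish at all points $s_0+m\varepsilon$ with $m\in\mathbb Z$ and $0\le m\le\delta/|\varepsilon|$. Then on each compact subset of $W$ we have $f_\varepsilon=O(e^{-c/|\varepsilon|})$ for some $c>0$.*

*Proof.* Shrink $\delta$ so that the disc $|s-s_0|\le5\delta$ lies in $W$. Apply the maximum principle on this disc to $f_\varepsilon/\prod_m(s-s_0-m\varepsilon)$. This gives $|f_\varepsilon|\le C\,2^{-\delta/|\varepsilon|}$ for $|s-s_0|\le\delta$. Now apply the three-circles theorem along finite chains of discs. ∎

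### 4.3. Proof of Theorem D

*Step 1: exhaustion.* Every compact $K\subset\Omega$ lies in a standard domain $U\Subset\Omega$. To see this, rotate as above. Choose a compact interval $[b_1,b_2]\subset\operatorname{Im}\Omega$ whose interior contains $\operatorname{Im}K$.

At each height, choose constants $\alpha<\beta$ such that $[\alpha,\beta]$ lies in the slice of $\Omega$ and $(\alpha,\beta)$ contains the slice of $K$. The same constants work at nearby heights. The slices of $\Omega$ are intervals, so these conditions on $(\alpha,\beta)$ are convex. We can therefore patch the local choices with a partition of unity.

So $\Omega$ is exhausted by standard domains $U_1\Subset U_2\Subset\cdots$ containing $s_0$. For each $l$, apply Lemmas 4.1 and 4.2 with $\Omega'=U_{l+2}$ and $V=U_{l+1}$. Call the resulting chart the $l$-th chart.

*Step 2: a solution over $U_l$.* In the $l$-th chart, consider the map
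$$d\longmapsto T\Big(\varepsilon^2\big[G(\cdot,\varepsilon,x^*_\varepsilon+d)-G(\cdot,\varepsilon,x^*_\varepsilon)\big]-\rho\Big)$$
on the closed ball of radius $\frac12$ in $H^\infty(U_l\cup(U_l+\varepsilon))^2$. By Lemma 4.3 its Lipschitz constant is $O(\varepsilon)$, and its value at $0$ is exponentially small. So it has an exponentially small fixed point $d$.

Then $x^*_\varepsilon+d$ solves (7) on $U_l$ and vanishes at $s_0$. Call this solution $\sigma^l_\varepsilon$. It satisfies (4) on compact subsets of $U_l$.

*Step 3: a solution on $\mathbb C^*$.* By hypothesis, $y\notin\{0,1,t,\infty\}$ at some point of $\sigma_0(U_l)$. For small $\varepsilon$, the quantities
$$y,\quad z,\quad A_t(y),\quad B(y),\quad E_t(\bar z),\quad D(\bar z)$$
are finite and nonzero at the corresponding point of $\sigma^l_\varepsilon$. So $(y,z)$ is meromorphic along $\sigma^l_\varepsilon$, with generically regular graph.

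Iterating (1) in both directions, as at the start of §2, extends it to the strip $\Sigma=U_l+\omega\mathbb R$. Since $\exp$ is injective on $\Sigma$, we obtain a solution on $\exp\Sigma$.

For fixed $\varepsilon$, the space $\bigsqcup_tX_t$ is an algebraic variety. Cover $\sigma^l_\varepsilon(\overline{U}_{l-1})$ by finitely many affine open sets that meet it. Apply Corollary 2.3 to generators of their coordinate rings, with $K_0=\exp\overline U_{l-1}$ and $t_0=e^{s_0}$.

This gives a solution $\tilde\sigma^l_\varepsilon$, meromorphic on $\mathbb C^*$, with $\tilde\sigma^l_\varepsilon(s_0)=p(\varepsilon)$. It can be taken as close as we wish to $\sigma^l_\varepsilon$ on $\overline U_{l-1}$. We choose it so that $\tilde\sigma^l_\varepsilon\to\sigma_0$ in $\mathcal X$, uniformly on $\overline U_{l-1}$, as $\varepsilon\to0$.

*Step 4: one family for all compact sets.* Choose numbers $\delta_l$ strictly decreasing to $0$ with the following property. For $|\varepsilon|\le\delta_l$, the solution $\tilde\sigma^l_\varepsilon$ exists and, for every $j<l$, maps $U_j$ into the $j$-th chart. Put
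$$\sigma_\varepsilon=\tilde\sigma^l_\varepsilon\qquad\text{for }\delta_{l+1}<|\varepsilon|\le\delta_l.$$

Fix $j$. For small $\varepsilon$, both $\sigma_\varepsilon$ and $\sigma^j_\varepsilon$ lie in the $j$-th chart over $U_j$ and solve (7) there. They agree at $s_0$, hence at all points $s_0+m\varepsilon$ with $m\ge0$ in a fixed disc about $s_0$.

By Lemma 4.4 they are exponentially close on compact subsets of $U_j$. Therefore $\sigma_\varepsilon$ satisfies (4) there. Since $j$ is arbitrary, the theorem follows. ∎

### 4.4. Other families with the same initial value

The initial value alone does not force a limit. By Theorem A, we may also prescribe, independently for each $q$, any value at a second point of the circle $|t|=|t_0|$, where $t_0=e^{s_0}$.

A local bound does force one. In the setting of Theorem D, suppose that $y\ne0,1,t_0,\infty$ at $p(0)$. Consider any family of solutions with initial values $p(\varepsilon)$ for which $(y,Z)$ is holomorphic and uniformly bounded on a fixed disc about $t_0$. It agrees with $\sigma_\varepsilon$ at the points $s_0+m\varepsilon$, $m\geq0$, near $s_0$. By Lemma 4.4 it is exponentially close to $\sigma_\varepsilon$ on a smaller disc. On that disc it therefore converges to the Painlevé VI solution, with the same expansion (4).
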